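\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Yang--Mills Connections on $S^3$ of Morse Index at most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\it We classify the Yang--Mills connections of Morse index at most two on the round three-sphere, for every compact connected structure group. All of them have parallel curvature. When the group is simple, the only non-flat one is the spin connection placed along a long root, known as the sphaleron. Its index is one, so that index two never occurs.}

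\medskip

\noindent{\bf Math. Class. 58E15, 53C07, 53C24, 58J50}

\section{Introduction}

For several geometric functionals on round spheres, the least unstable critical points can be listed explicitly. Urbano \cite{Ur} showed that the equator and the Clifford torus are the only closed orientable minimal surfaces in $S^3$ of index at most five. Carlotto \cite{Ca} recently proved that no embedded one has index six. In $S^4$, Carlotto, Li and Wang \cite{CLW} characterized the Veronese plane by its index.

This paper solves the corresponding problem for Yang--Mills connections on the unit sphere $S^3\subset\R^4$. Let $G$ be a compact connected Lie group, with an invariant scalar product on its Lie algebra $\g$, and let $P\to S^3$ be a principal $G$-bundle. A smooth connection $A$ on $P$, with curvature $F$, is Yang--Mills if it is a critical point of
\[
\mathcal{YM}(A):=\frac12\int_{S^3}|F|^2 .
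\]
The second derivative of $\mathcal{YM}$ at such a connection is the quadratic form
\begin{equation}\label{Q}
Q(B):=\int_{S^3}|d_AB|^2+2\sum_{i<j}\langle F_{ij},[B_i,B_j]\rangle ,\qquad B\in\Omega^1(\ad P).
\end{equation}
The Morse index $\Ind(A)$ is the largest dimension of a subspace on which $Q$ is negative definite.

The basic example is the Levi-Civita connection on the spin structure of $S^3$, whose group is $SU(2)$. In the left-invariant trivialization over $S^3=SU(2)$ it reads $\frac12\, g^{-1}dg$. Physicists call it the sphaleron. Every homomorphism $\rho:SU(2)\to G$ turns it into a Yang--Mills $G$-connection $A_\rho$. We say that $\rho$ is a {\it long root homomorphism} if $\rho_*$ maps $\mathfrak{su}(2)$ onto the three-dimensional subalgebra attached to the highest root of a simple ideal of $\g$. Up to conjugation, there is one for each simple ideal.

\begin{Th}\label{main}
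Let $A$ be a non-flat Yang--Mills connection on $S^3$ with $\Ind(A)\le 2$. Then the curvature of $A$ is parallel and, up to gauge equivalence, one of the following holds.
\begin{itemize}
\item[(i)] $\Ind(A)=1$ and $A=A_\rho$, where $\rho$ is a long root homomorphism.
\item[(ii)] $\Ind(A)=2$ and $A=A_{\rho_1\rho_2}$, where $\rho_1$ and $\rho_2$ are long root homomorphisms of two different simple ideals of $\g$.
\end{itemize}
Conversely, these connections have the stated index. In particular, if $\g$ is simple, there is exactly one Yang--Mills connection of index one up to gauge equivalence, and there is none of index two.
\end{Th}

Thus an $SU(2)$ Yang--Mills connection on $S^3$ is flat, or is the sphaleron, or has index at least three. No symmetry and no bound on the curvature or the energy is assumed. The gap cannot be widened in the class of simple groups, because there is an $SO(5)$ connection of index three (see Section \ref{sec-sharp}).

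The study of the second variation on spheres goes back to Bourguignon, Lawson and Simons \cite{BLS,BL}. On $S^4$, Taubes \cite{Ta} bounded from below the index of non-minimal $SU(2)$ solutions. On $S^n$ with $n\ge5$, Nayatani and Urakawa \cite{NU} proved that every non-flat solution has index at least $n+1$, a value attained by the Levi-Civita connection. On $S^3$ it is known that non-flat solutions are unstable (see \cite{BL,St}) and that the sphaleron has index one (see \cite{BL,BH,NU}). The closest rigidity result that we know of is the isolation theorem of \cite{BL}, which characterizes the spin connection by a sharp pointwise bound on the curvature. To our knowledge, the equality case of the index bound on $S^3$ had not been determined, even for $SU(2)$. Theorem \ref{main} settles it, together with the next value of the index. We do not treat the equality case for $n\ge5$.

The proof tests $Q$ on the five-dimensional space of forms $f\,{*F}$, where $f$ is an affine function on $\R^4$. Summing second variations over conformal vector fields is the method of Lawson and Simons \cite{LS}, and variations built from $*F$ are used in \cite{BL,St}. Here we also exploit the fact that, in dimension three, the cubic term in the Bochner formula for the stress tensor is a multiple of the metric. This expresses $Q(f\,{*F})$ through $\nabla F$. A weighted sum of three such variations, adapted to a conformal field whose zeros need not be antipodal, is then non-positive by the refined Kato inequality (Proposition \ref{key}).

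\section{Preliminaries}

All integrals are over $S^3$. The indices $i,j,k$ refer to a positive orthonormal frame $(e_1,e_2,e_3)$ and are summed when repeated. The indices $a,b\in\{1,2,3,4\}$ refer to orthonormal coordinates of $\R^4$ and are never summed implicitly. We write $\nabla$ for the covariant derivative built from $A$ and the Levi-Civita connection, and $\Delta:=\nabla_i\nabla_i$.

\subsection{Conformal vector fields}

Let $X_a$ be the gradient of $x_a$ on $S^3$ and let $K_{ab}:=x_aX_b-x_bX_a$. The fields $K_{ab}$ are Killing, and
\begin{equation}\label{conf}
\nabla_iX_a=-x_a\,e_i,\qquad \Delta x_a=-3x_a,\qquad \Delta X_a=-X_a,\qquad \Delta K_{ab}=-2K_{ab}.
\end{equation}
Let $U\odot V$ be the symmetrized product of two vector fields, normalized by $U\odot U=U\otimes U$, and let $(U\odot V)_0$ be its trace-free part. Since $\nabla K_{ab}$ is skew, (\ref{conf}) gives
\begin{equation}\label{eigen}
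\Delta(X_a\odot X_a)_0=-2\,(X_a\odot X_a)_0,\qquad \Delta(X_b\odot K_{ab})_0=-3\,(X_b\odot K_{ab})_0 .
\end{equation}
We shall also use two algebraic identities, in which $g$ is the round metric:
\begin{equation}\label{alg1}
\sum_{a=1}^4X_a\odot X_a=g,
\end{equation}
\begin{equation}\label{alg2}
K_{14}\odot K_{14}-K_{23}\odot K_{23}=(x_1^2+x_4^2)\,g-X_2\odot X_2-X_3\odot X_3 .
\end{equation}
To check (\ref{alg2}), evaluate both sides on a vector $v\perp x$. We have $(x_1v_1+x_4v_4)^2=(x_2v_2+x_3v_3)^2$. Lagrange's identity therefore gives
\[
\begin{aligned}
(x_1v_4-x_4v_1)^2-(x_2v_3-x_3v_2)^2&=(x_1^2+x_4^2)(v_1^2+v_4^2)-(x_2^2+x_3^2)(v_2^2+v_3^2)\\
&=(x_1^2+x_4^2)\,|v|^2-v_2^2-v_3^2 .
\end{aligned}
\]

\subsection{The second derivative of the Yang--Mills energy}

For $B\in\Omega^1(\ad P)$ the Ricci identity reads
\begin{equation}\label{ricci}
(\nabla_i\nabla_j-\nabla_j\nabla_i)B_k=[F_{ij},B_k]+\delta_{ik}B_j-\delta_{jk}B_i .
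\end{equation}
Define a symmetric endomorphism $\cC$ by $(\cC B)_j:=[F_{ij},B_i]$. Then (\ref{Q}) becomes
\[
Q(B)=\int\langle LB,B\rangle,\qquad L:=d_A^*d_A+\cC .
\]
Integration by parts and (\ref{ricci}) give
\begin{equation}\label{Qhat}
\widehat Q(B):=Q(B)+\int|d_A^*B|^2=\int|\nabla B|^2+2|B|^2+2\langle\cC B,B\rangle .
\end{equation}

From now on $A$ is Yang--Mills. By gauge invariance, the forms $d_A\phi$ lie in the kernel of $L$. Every $B$ splits as $B_0+d_A\phi$ with $d_A^*B_0=0$, and then $Q(B)=\widehat Q(B_0)$. Since moreover $Q\le\widehat Q$, the two forms have the same index. In particular, $\Ind(A)$ is finite.

\subsection{A Bochner formula for the stress tensor}

Put $E:=*F$, so that $F_{ij}=\varepsilon_{ijk}E_k$. The Yang--Mills equation and the Bianchi identity say that $d_AE=0$ and $d_A^*E=0$, that is,
\begin{equation}\label{codazzi}
\nabla_iE_j=\nabla_jE_i,\qquad \nabla_iE_i=0 .
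\end{equation}
From (\ref{ricci}) and (\ref{codazzi}) we get
\[
\Delta E_j=\nabla_i\nabla_jE_i=2E_j+(\cC E)_j .
\]
The tensor $\langle[E_k,E_i],E_l\rangle$ is totally skew. It is therefore equal to $\gamma\,\varepsilon_{kil}$, where $\gamma:=\langle[E_1,E_2],E_3\rangle$. Hence
\begin{equation}\label{cubic}
\langle(\cC E)_j,E_l\rangle=\varepsilon_{ijk}\,\langle[E_k,E_i],E_l\rangle=2\gamma\,\delta_{jl}.
\end{equation}
By (\ref{codazzi}) we also have $\langle\nabla_kE_i,\nabla_kE_j\rangle=\langle\nabla_iE,\nabla_jE\rangle$. We obtain
\begin{equation}\label{bochnerT}
\tfrac12\Delta\langle E_i,E_j\rangle=\langle\nabla_iE,\nabla_jE\rangle+2\langle E_i,E_j\rangle+2\gamma\,\delta_{ij},
\end{equation}
whose trace is
\begin{equation}\label{bochner}
\tfrac12\Delta|E|^2=|\nabla E|^2+2|E|^2+6\gamma .
\end{equation}

For two vector fields $U,V$ on $S^3$ we set
\[
\cS(U,V):=\int3\,\langle\nabla_UE,\nabla_VE\rangle-\langle U,V\rangle\,|\nabla E|^2 .
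\]
This is a linear function of the tensor $(U\odot V)_0$. Suppose that $\Delta(U\odot V)_0=-\mu\,(U\odot V)_0$ for a constant $\mu$. We pair (\ref{bochnerT}) with this tensor and integrate. The term in $\gamma$ drops out, and we find
\begin{equation}\label{SE}
\cS(U,V)=-\Big(2+\frac\mu2\Big)\int3\,\langle E(U),E(V)\rangle-\langle U,V\rangle\,|E|^2 .
\end{equation}

A symmetric trace-free $3\times3$ matrix $H$ satisfies $|Hu|^2\le\frac23|u|^2|H|^2$. We apply this to each component of $\nabla E$ in an orthonormal basis of $\g$. It gives the refined Kato inequality $0\le3|\nabla_UE|^2\le2|U|^2|\nabla E|^2$. Consequently,
\begin{equation}\label{kato}
|\cS(U,U)|\le\int|U|^2\,|\nabla E|^2\qquad\text{for every vector field }U .
\end{equation}

\subsection{Conservation laws}

\begin{Lm}\label{cons}
For all $a\neq b$ we have
\begin{equation}\label{bal}
\int x_a\,|E|^2=0,\qquad\qquad \int|E(X_a)|^2=\frac12\int(1-2x_a^2)\,|E|^2,
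\end{equation}
\begin{equation}\label{Sval}
\cS(X_a,X_a)=-\frac32\int(1-4x_a^2)\,|E|^2,\qquad\qquad \cS(X_b,K_{ab})=0 .
\end{equation}
\end{Lm}

\begin{proof}
By (\ref{codazzi}), the stress tensor $T_{ij}:=\langle E_i,E_j\rangle-\frac12|E|^2\delta_{ij}$ is divergence free. Its trace is $-\frac12|E|^2$. We apply the identity $\int T_{ij}\nabla_iV_j=0$ to the fields $V=X_a$, $V=x_aX_a$ and $V=x_bK_{ab}$. This gives
\[
\int x_a\tr T=0,\qquad \int T(X_a,X_a)=\int x_a^2\,\tr T,\qquad \int T(X_b,K_{ab})=0 .
\]
Since $|X_a|^2=1-x_a^2$, the first two identities are (\ref{bal}). It follows that
\[
\int3|E(X_a)|^2-|X_a|^2|E|^2=\frac12\int(1-4x_a^2)\,|E|^2 .
\]
Since $\langle X_b,K_{ab}\rangle=x_a$, the third identity gives
\[
\int3\,\langle E(X_b),E(K_{ab})\rangle-\langle X_b,K_{ab}\rangle\,|E|^2=\frac12\int x_a\,|E|^2=0 .
\]
Now (\ref{Sval}) follows from (\ref{eigen}) and (\ref{SE}).
\end{proof}

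\subsection{Variations along affine multiples of $*F$}

\begin{Lm}\label{affine}
We have $Q(E)=-\int\big(|\nabla E|^2+2|E|^2\big)$. For every $t\in\R$ and every $a$,
\begin{equation}\label{Qaff}
Q\big((x_a+t)E\big)=-\cS(X_a,X_a)-\int(x_a+t)^2|\nabla E|^2-2t^2\int|E|^2 .
\end{equation}
Moreover,
\begin{equation}\label{Laff}
L(x_aE)=x_a\,(2E+\cC E)-\nabla_{X_a}E .
\end{equation}
\end{Lm}

\begin{proof}
Let $f$ be a smooth function. Since $d_AE=0$, we have $d_A(fE)=df\wedge E$. By (\ref{cubic}) and (\ref{bochner}),
\[
\begin{aligned}
Q(fE)&=\int|df\wedge E|^2+6\gamma f^2\\
&=\int|df\wedge E|^2-f^2|\nabla E|^2+\big(\tfrac12\Delta (f^2)-2f^2\big)|E|^2 .
\end{aligned}
\]
The choice $f=1$ gives the first formula.

Take now $f=x_a+t$. By (\ref{bal}),
\[
\int|df\wedge E|^2=\int(1-x_a^2)|E|^2-|E(X_a)|^2=\frac12\int|E|^2 .
\]
We also have
\[
\tfrac12\Delta(f^2)-2f^2=1-6x_a^2-7t\,x_a-2t^2 .
\]
The term linear in $x_a$ does not contribute, again by (\ref{bal}). Therefore
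\[
Q(fE)=\frac32\int(1-4x_a^2)|E|^2-\int f^2|\nabla E|^2-2t^2\int|E|^2 ,
\]
and (\ref{Qaff}) follows from (\ref{Sval}).

Finally, (\ref{conf}) and (\ref{codazzi}) give
\[
\big(d_A^*(dx_a\wedge E)\big)_j=-\nabla_i\big((X_a)_iE_j-(X_a)_jE_i\big)=2x_aE_j-\nabla_{X_a}E_j ,
\]
which proves (\ref{Laff}).
\end{proof}

The next inequality is the main step. It holds in every orthonormal coordinate system of $\R^4$.

\begin{Prop}\label{key}
For every Yang--Mills connection on $S^3$ and every $t\in\R$,
\begin{equation}\label{keyineq}
Q\big((x_1+t)E\big)+(1+t^2)\,\big[Q(x_2E)+Q(x_3E)\big]\le-2t^2\int|E|^2 .
\end{equation}
\end{Prop}

\begin{proof}
Put $s_a:=\cS(X_a,X_a)$ and $w:=x_2^2+x_3^2=|K_{23}|^2$. The identities (\ref{alg1}) and (\ref{alg2}) give
\[
s_1+s_2+s_3+s_4=0,\qquad \cS(K_{14},K_{14})-\cS(K_{23},K_{23})=-s_2-s_3 .
\]
Consider the conformal field $Y:=X_4+tK_{14}$. Its length is given by
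\[
|Y|^2=(x_1^2+w)+2t\,x_1+t^2(1-w)=(x_1+t)^2+(1-t^2)\,w .
\]
By (\ref{Sval}) we have $\cS(X_4,K_{14})=0$. Hence
\[
\cS(Y,Y)-t^2\,\cS(K_{23},K_{23})=s_4-t^2(s_2+s_3)=-s_1-(1+t^2)(s_2+s_3).
\]
We apply (\ref{kato}) to both terms on the left and obtain
\begin{equation}\label{step}
-s_1-(1+t^2)(s_2+s_3)\le\int\big[(x_1+t)^2+w\big]\,|\nabla E|^2 .
\end{equation}
By (\ref{Qaff}), the left-hand side of (\ref{keyineq}) is equal to
\[
-s_1-(1+t^2)(s_2+s_3)-\int\big[(x_1+t)^2+(1+t^2)\,w\big]\,|\nabla E|^2-2t^2\int|E|^2 .
\]
By (\ref{step}), this is at most $-t^2\int w\,|\nabla E|^2-2t^2\int|E|^2$.
\end{proof}

\subsection{Connections with parallel curvature}

Let $(\sigma_1,\sigma_2,\sigma_3)$ be a basis of $\mathfrak{su}(2)$ with $[\sigma_i,\sigma_j]=\varepsilon_{ijk}\sigma_k$. We use it to identify $\mathfrak{su}(2)$ with $\R^3$. If $P_0$ denotes the spin structure of $S^3$, then $TS^3=\ad P_0$, and the Levi-Civita connection on $P_0$ has curvature $-\varepsilon_{ijk}\sigma_k$. The connection $A_\rho$ on $P_0\times_\rho G$ has parallel curvature, so it is Yang--Mills. The converse is classical, and we recall the argument.

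\begin{Lm}\label{parallel}
If $\nabla F=0$, then $A$ is gauge equivalent to $A_\rho$ for some homomorphism $\rho:SU(2)\to G$.
\end{Lm}

\begin{proof}
For $B=E$, the identity (\ref{ricci}) gives $[E_i,E_j]=-\varepsilon_{ijk}E_k$. We regard $-E$ as a function on the fibre product $P_0\times_{S^3}P$. Its values are then Lie algebra homomorphisms $\mathfrak{su}(2)\to\g$.

Fix a holonomy subbundle $\mathcal H$ of the product connection. Since $E$ is parallel, this function is constant on $\mathcal H$. Its value is $\rho_*$ for a homomorphism $\rho:SU(2)\to G$. On $\mathcal H$ the curvature of the product connection is $-\varepsilon_{ijk}(\sigma_k,\rho_*\sigma_k)$. As $S^3$ is simply connected, the Ambrose--Singer theorem \cite[Chapter II, \S8]{KN} shows that the holonomy group is the graph of $\rho$. Hence $\mathcal H$ is the graph of a $\rho$-equivariant map $P_0\to P$ which preserves the connections.
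\end{proof}

For $j=0,\frac12,1,\dots$ let $V_j$ be the irreducible representation of $SU(2)$ of dimension $2j+1$. Given $\rho$, we write $\g\otimes\C=\bigoplus_jm_jV_j$. The index of $A_\rho$ is obtained from Casimir operators, as in \cite{La,NU}.

\begin{Lm}\label{indexrho}
We have $\Ind(A_\rho)=\sum_{j\ge1}m_j\,\iota(j)$, where
\[
\iota(j):=\sum_{\substack{d\in j+\Z\\ |d|\le j-1,\ \ d^2<j+1}}(j^2-d^2).
\]
In particular, $\iota(1)=1$, and $\iota(j)\ge4$ for $j\ge\frac32$.
\end{Lm}

\begin{proof}
We compute the index of the complexification of $\widehat Q$. The bundle $T^*S^3\otimes\ad P\otimes\C$ is associated with $P_0$ through $\bigoplus_jm_j\,V_1\otimes V_j$. On $V_1\otimes V_j$ we have $\cC=-\sigma_i\otimes\sigma_i$. The Casimir operator $-\sigma_i\sigma_i$ acts on $V_j$ by $j(j+1)$. On a summand $V_k\subset V_1\otimes V_j$ we therefore have
\[
2+2\cC=k(k+1)-j(j+1).
\]
By (\ref{Qhat}), only the summands with $k=j-1$ can contribute to the index.

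The sphere is the symmetric space $(SU(2)\times SU(2))/SU(2)$, and the connection on $P_0$ is the canonical one. We use the following standard facts (see \cite[Chapter 5]{Wa}). The space of $L^2$ sections of the bundle with fibre $V_k$ is the sum of the representations $V_l\boxtimes V_r$ such that $V_k\subset V_l\otimes V_r$, each taken once. On such a summand, $-\Delta$ is the difference of Casimir eigenvalues
\[
2l(l+1)+2r(r+1)-k(k+1).
\]

Let $k=j-1$ and put $s:=l+r+1$ and $d:=l-r$. The condition $V_k\subset V_l\otimes V_r$ means that $s,d\in j+\Z$, $s\ge j$ and $|d|\le j-1$. The corresponding eigenvalue of $\widehat Q$ is $s^2+d^2-1-j(j+1)$, with multiplicity $s^2-d^2$. It is negative exactly when $s=j$ and $d^2<j+1$. This proves the formula. The lower bound on $\iota(j)$ comes from the terms with $|d|\le\frac12$.
\end{proof}

\begin{Lm}\label{roots}
Let $\g$ be simple and let $\rho$ be non-trivial. If $\rho$ is a long root homomorphism, then $\Ind(A_\rho)=1$. Otherwise $\Ind(A_\rho)\ge3$.
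\end{Lm}

\begin{proof}
Let $(e,h,f)$ be the image in $\g\otimes\C$ of the standard basis of $\mathfrak{sl}_2(\C)$, and let $\g_n$ be the eigenspace of $\ad h$ for the eigenvalue $n$. Choose a maximal torus of $G$ whose complexified Lie algebra contains $h$, and an ordering of the roots for which $h$ is dominant. Let $\theta$ be the highest root and $\theta^\vee$ its coroot. Recall that
\begin{equation}\label{highest}
\alpha(\theta^\vee)\in\{-1,0,1\}\qquad\text{for every root }\alpha\ne\pm\theta .
\end{equation}
For a long root homomorphism we have $h=\theta^\vee$. Then $m_1=1$ and $m_j=0$ for $j>1$, so $\Ind(A_\rho)=1$ by Lemma \ref{indexrho}.

Suppose conversely that $\Ind(A_\rho)\le2$. By Lemma \ref{indexrho}, we have $\g_n=0$ for $n>2$ and $\dim\g_2=m_1\le2$. The $\g_0$-module $\g_2$ is irreducible. Indeed, a submodule is annihilated by all $\g_n$ with $n>0$, so the ideal that it generates meets $\g_2$ only in that submodule.

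If $\dim\g_2=2$, Lie's theorem shows that the image of $\g_0$ in $\mathfrak{gl}(\g_2)$ is not solvable, so it contains $\mathfrak{sl}(\g_2)$. In either dimension, the group generated by $\exp(\ad\g_0)$ is therefore transitive on $\g_2\setminus\{0\}$. This group fixes $h$, and $\g_2$ contains a root vector $e_\theta$ of $\theta$. Hence $h=[e_\theta,f']$ for some $f'\in\g_{-2}$.

Taking the component of this identity in the Cartan subalgebra, we get $h\in\C\,\theta^\vee$. Since $\theta(h)=2$, we have $h=\theta^\vee$. By (\ref{highest}), the spaces $\g_{\pm2}$ are the root spaces of $\pm\theta$. They contain $e$ and $f$, so $\rho$ is a long root homomorphism.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $A$ be a non-flat Yang--Mills connection with $\Ind(A)\le2$. Let $\mathcal N\subset\Omega^1(\ad P)$ be a subspace of maximal dimension on which $Q$ is negative definite, and let $\mathcal N^\perp$ be its orthogonal complement for $Q$. Then $\Omega^1(\ad P)=\mathcal N\oplus\mathcal N^\perp$, and $Q\ge0$ on $\mathcal N^\perp$. By the Cauchy--Schwarz inequality on $\mathcal N^\perp$,
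\begin{equation}\label{null}
B\in\mathcal N^\perp\quad\text{and}\quad Q(B)=0\qquad\Longrightarrow\qquad LB=0 .
\end{equation}

The affine functions on $\R^4$ form a space of dimension five, and $\dim\mathcal N\le2$. There is therefore a three-dimensional space $\mathcal F$ of affine functions such that $fE\in\mathcal N^\perp$ for every $f\in\mathcal F$. Since $Q(E)<0$ by Lemma \ref{affine}, the space $\mathcal F$ contains no non-zero constant. The linear parts of its elements thus form a three-dimensional space, and the constant term is a linear function of the linear part. In suitable orthonormal coordinates we then have
\[
\mathcal F=\operatorname{span}\{x_1+t,\ x_2,\ x_3\}\qquad\text{for some }t\in\R .
\]

The three values of $Q$ in (\ref{keyineq}) are non-negative, and $E\not\equiv0$. Proposition \ref{key} forces
\[
t=0\qquad\text{and}\qquad Q(x_1E)=Q(x_2E)=Q(x_3E)=0 .
\]
By (\ref{null}) and (\ref{Laff}), we get
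\[
\nabla_{X_a}E=x_a\,(2E+\cC E)\qquad\text{for }a=1,2,3 .
\]
It follows that $\nabla_{K_{ab}}E=0$ for $a,b\in\{1,2,3\}$. Away from the two poles $x_4=\pm1$, these Killing fields span a two-dimensional plane. By (\ref{codazzi}), each component of $\nabla E$ is a symmetric trace-free $3\times3$ matrix, and we have just shown that its kernel contains this plane. Such a matrix is zero. Hence $\nabla E=0$ away from the poles, and everywhere by continuity.

The curvature of $A$ is thus parallel, and $A=A_\rho$ up to gauge by Lemma \ref{parallel}. By Lemma \ref{indexrho}, the index is the sum of the contributions of the simple ideals of $\g$. An ideal on which $\rho_*$ projects trivially contributes nothing. By Lemma \ref{roots}, any other ideal contributes one if the projection is a long root homomorphism, and at least three otherwise. This gives the alternatives (i) and (ii), as well as the converse statement. \hfill$\Box$

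\section{Sharpness of the gap}\label{sec-sharp}

The classification does not extend unchanged to index three, even for simple groups.

\begin{Prop}
For every $k\ge0$, the sum of the Levi-Civita connection on $TS^3$ and the trivial connection on $S^3\times\R^k$ is an $SO(3+k)$ Yang--Mills connection of index $k+1$.
\end{Prop}

\begin{proof}
This connection is $A_\rho$ for $\rho:SU(2)\to SO(3)\subset SO(3+k)$. We have
\[
\mathfrak{so}(3+k)\otimes\C=(k+1)\,V_1\oplus\tfrac{k(k-1)}2\,V_0 ,
\]
and Lemma \ref{indexrho} applies.
\end{proof}

For $k=1$ the algebra $\mathfrak{so}(4)$ has two simple ideals, and we are in case (ii) of Theorem \ref{main}. For $k=2$ the algebra $\mathfrak{so}(5)$ is simple and the index is three. These examples still have parallel curvature. Theorem \ref{main} shows that a Yang--Mills connection on $S^3$ with non-parallel curvature has index at least three. We do not know whether that value is attained.

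\begin{thebibliography}{99}

\bibitem{BH} P. van Baal and N. D. Hari Dass, {\it The theta dependence beyond steepest descent}, Nuclear Phys. B 385 (1992), 185--226.

\bibitem{BL} J.-P. Bourguignon and H. B. Lawson, {\it Stability and isolation phenomena for Yang--Mills fields}, Comm. Math. Phys. 79 (1981), 189--230.

\bibitem{BLS} J.-P. Bourguignon, H. B. Lawson and J. Simons, {\it Stability and gap phenomena for Yang--Mills fields}, Proc. Nat. Acad. Sci. USA 76 (1979), 1550--1553.

\bibitem{Ca} A. Carlotto, {\it There exist no embedded index six minimal surfaces in the round three-sphere}, arXiv:2611.36543.

\bibitem{CLW} A. Carlotto, Y. Li and Z. Wang, {\it Morse index characterization of the Veronese projective plane}, arXiv:2610.35820.

\bibitem{KN} S. Kobayashi and K. Nomizu, {\it Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

\bibitem{La} H. T. Laquer, {\it Stability properties of the Yang--Mills functional near the canonical connection}, Michigan Math. J. 31 (1984), 139--159.

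\bibitem{LS} H. B. Lawson and J. Simons, {\it On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973), 427--450.

\bibitem{NU} S. Nayatani and H. Urakawa, {\it Morse indices of Yang--Mills connections over the unit sphere}, Compositio Math. 98 (1995), 177--192.

\bibitem{St} M. Stern, {\it Geometry of minimal energy Yang--Mills connections}, J. Differential Geom. 86 (2010), 163--188.

\bibitem{Ta} C. H. Taubes, {\it Stability in Yang--Mills theories}, Comm. Math. Phys. 91 (1983), 235--263.

\bibitem{Ur} F. Urbano, {\it Minimal surfaces with low index in the three-dimensional sphere}, Proc. Amer. Math. Soc. 108 (1990), 989--992.

\bibitem{Wa} N. R. Wallach, {\it Harmonic Analysis on Homogeneous Spaces}, Marcel Dekker, 1973.

\end{thebibliography}

\end{document}
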